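# The classification of reflection-positive smooth open-closed field theories in dimension two

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bunk and Waldorf constructed invertible, superficial, reflection-positive field theories from B-fields and D-branes, and conjectured that their construction is an equivalence. We classify all two-dimensional reflection-positive smooth open-closed field theories on a connected target, assuming neither invertibility nor superficiality. They correspond to a finite covering of the target equipped with a locally constant positive function, a B-field and D-branes. The conjecture follows after two necessary normalisations. We also prove that, in every dimension, smooth field theories are automatically thin homotopy invariant.

## 1. Introduction

Let $M$ be a connected manifold and $Q=\{Q_i\}_{i\in I}$ a family of submanifolds. A *brane geometry* $(\mathcal G,\mathcal E)$ consists of a hermitian bundle gerbe $\mathcal G$ with connection on $M$ and $\mathcal G$-twisted hermitian vector bundles $\mathcal E_i$ with connection on the $Q_i$. Brane geometries, with isomorphisms taken modulo 2-isomorphism, form a groupoid $\mathrm h_1\mathrm{TBG}(M,Q)$.

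### Previous results

Bunk and Waldorf [BW1, Theorem 1] constructed a functor
$$\mathscr Z:\mathrm h_1\mathrm{TBG}(M,Q)\longrightarrow \mathrm{RP\text{-}OCFFT}_2^{sf}(M,Q)^\times,\qquad (\mathcal G,\mathcal E)\mapsto Z_{\mathcal G,\mathcal E},$$
to invertible, superficial, reflection-positive smooth open-closed field theories. They conjectured that it is an equivalence, and treated the case where $M$ is a point. The closest other results I know are these.

* Bunke, Turner and Willerton [BTW] classify closed rank-one theories, up to isomorphism, by gerbes. Thin invariance and the existence of a curvature 3-form are among their axioms.
* Bunk and Waldorf [BW2] show that brane geometries are equivalent to certain data on loop and path spaces. Superficiality is an axiom there.
* Durhuus and Jonsson [DJ] classify unitary topological theories. Turaev [T] and Moore and Segal [MoS] classify semisimple homotopy invariant theories with target $K(G,1)$, the latter with branes and $G$ finite.
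* In dimension one, connections are recovered without assuming thin invariance [F, Appendix B], [BP], [LS].
* The results of [GP] and [KP] concern fully extended theories. Our theories are not assumed to extend to points.

### New results

**Theorem A.** *For every $d\ge2$, every smooth $d$-dimensional open-closed field theory on $(M,Q)$, in the sense of [BW1], is thin homotopy invariant.*

The classification uses three operations.

1. *Zero branes.* The definition of $\mathrm{TBG}$ divides by the rank of $\mathcal E_i$, so this locally constant function is positive. Let $\mathrm{TBG}_0$ be the version in which it may vanish. Extend $Z_{\mathcal G,\mathcal E}$ by zero on strings and bordisms with boundary on a rank-zero component.

2. *Euler theories.* For $\lambda>0$, the theory $\mathrm{Eu}_\lambda$ assigns $\mathbb C$ to each object, and $\lambda^{\chi(\Sigma)-\chi(Y_0)/2-\chi(Y_1)/2}$ to a bordism $\Sigma:Y_0\to Y_1$. On a disconnected target, $\lambda$ may be locally constant.

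3. *Pushforward.* Let $\pi:\tilde M\to M$ be a finite covering, possibly disconnected or empty, and let $\tilde Z$ be a theory on $(\tilde M,\pi^{-1}Q)$. Summing over all lifts, put
$$\pi_*\tilde Z(Y,f)=\bigoplus_{\tilde f}\tilde Z(Y,\tilde f),\qquad \pi_*\tilde Z(\Sigma,\sigma)=\sum_{\tilde\sigma}\tilde Z(\Sigma,\tilde\sigma).$$

Let $\mathrm{Geo}(M,Q)$ be the groupoid of tuples $(\pi,\lambda,\mathcal G,\mathcal E)$. Here $\pi:\tilde M\to M$ is a finite covering, $\lambda:\tilde M\to\mathbb R_{>0}$ is locally constant, and $(\mathcal G,\mathcal E)\in\mathrm{TBG}_0(\tilde M,\pi^{-1}Q)$. A morphism is an isomorphism $\varphi$ of coverings preserving $\lambda$, together with a morphism $(\mathcal G,\mathcal E)\to\varphi^*(\mathcal G',\mathcal E')$ in $\mathrm h_1\mathrm{TBG}_0$.

**Theorem B.** *The functor*
$$\mathrm{Geo}(M,Q)\longrightarrow\mathrm{RP\text{-}OCFFT}_2(M,Q),\qquad(\pi,\lambda,\mathcal G,\mathcal E)\mapsto\pi_*(\mathrm{Eu}_\lambda\otimes Z_{\mathcal G,\mathcal E}),$$
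*is an equivalence onto the groupoid of all two-dimensional reflection-positive smooth open-closed field theories.*

**Corollary C.**

1. *Invertible reflection-positive theories are automatically superficial. Their groupoid is equivalent to $\mathbb R_{>0}\times\mathrm h_1\mathrm{TBG}_0(M,Q)$, with $\mathbb R_{>0}$ discrete.*
2. *The functor $\mathscr Z$ is fully faithful. Its essential image consists of those invertible reflection-positive theories in which constant spheres have value $1$ and all constant open strings have nonzero state spaces.*
3. *A reflection-positive theory is superficial if and only if its covering is trivial.*

Thus the conjecture of [BW1] fails as literally stated, because of the familiar Euler theories, and part 2 is its corrected form. The sphere normalisation is also needed when $M$ is a point.

The use of idempotents and of the Cardy condition follows [DJ], [T] and [MoS]. Extracting forms from small surfaces is an idea used in [SW]. Lemma 7 is a standard type of argument for invertible theories; compare [BTW] and [FH]. Recovering twisted bundles from a base point is modelled on the regression of [BW2].

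## 2. Conventions and quoted results

### Field theories

An object $(Y,f)$ is a compact oriented $(d-1)$-manifold with a smooth map to $M$. Boundary components carry labels $i$ and map to $Q_i$. The map $f$ *sits* near $\partial Y$, meaning that it is constant in a collar direction. (The objects of [BW1] also carry a coorientation. Forgetting it is an equivalence.) For $d=2$, connected objects are *closed* or *open strings*.

A bordism $(\Sigma,\sigma)$ has incoming and outgoing *string boundary*, with collars on which $\sigma$ sits, and labelled *brane boundary* $\partial_2\Sigma$. Bordisms are identified only under diffeomorphism and shrinking of collars. In a smooth family over a cartesian space, the manifolds and collars are fixed and the maps to $M$ vary.

A *smooth theory* is a symmetric monoidal functor to finite-dimensional complex vector spaces. It also assigns smooth vector bundles to families of objects and smooth bundle maps to families of bordisms, compatibly with pullback. Morphisms of theories are monoidal natural transformations that are smooth in families.

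A homotopy of $\sigma$ is *thin* if it has rank at most $d$ and is stationary on the collars and on $\partial_2\Sigma$. A theory is *superficial* if it is thin homotopy invariant and gives equal values to maps $\Sigma\to M$ of rank less than $d$ that agree on $\partial\Sigma$.

The *closed sector* is the restriction to closed objects and bordisms without brane boundary. A theory is *invertible* if its closed sector takes values in lines and isomorphisms.

A positive reflection structure is equivalent to a choice of inner products on the spaces $Z(Y)$, smooth and multiplicative, such that
$$Z(\Sigma^\dagger)=Z(\Sigma)^*.\tag{1}$$
Here $\Sigma^\dagger$ is $\Sigma$ with reversed orientation, read backwards.

To see the equivalence, compose the reflection isomorphism $\overline{Z(Y)}\cong Z(\overline Y)$ of [BW1] with the canonical isomorphism $Z(\overline Y)\cong Z(Y)^\vee$. The resulting forms determine the reflection structure. Its monoidality, coherence and naturality say, respectively, that the forms are multiplicative, are hermitian, and satisfy (1).

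We call such theories *unitary*. Since all objects have duals, their morphisms are exactly the unitary isomorphisms. Inner products are linear in the second variable.

### The Bunk–Waldorf theory

We use the following description from [BW1, §§2, 3, 5]. A trivialisation $\mathcal T$ of $\mathcal G$ turns a twisted bundle into an ordinary bundle $\Delta(\mathcal E,\mathcal T)$. Twisting $\mathcal T$ by a line bundle $J$ with connection tensors this bundle with $J^\vee$.

A trivialisation along a closed string gives a unit vector $u(\mathcal T)$ in its state line, and $u(\mathcal T\otimes J)=\mathrm{hol}(J)\,u(\mathcal T)$. A trivialisation along an open string identifies its state space with the Hilbert space of linear maps between the endpoint fibres of $\Delta(\mathcal E,\mathcal T)$. Both constructions are smooth in families.

Regard all string boundary as incoming, and choose $\mathcal T:\sigma^*\mathcal G\to\mathcal I_\rho$, where $\rho$ is an imaginary 2-form. The amplitude on the vectors $u(\mathcal T)$ and on open states $a_j$ is
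$$e^{-\int_\Sigma\rho}\prod_c\operatorname{tr}(P_na_n\cdots P_1a_1).\tag{2}$$
The product runs over the boundary components $c$ that are not closed strings. The $P_j$ are the parallel transports along the brane arcs of $c$, and a brane circle contributes the trace of its holonomy. Twisting $\mathcal T$ by $J$ multiplies $e^{-\int\rho}$ by $\mathrm{hol}(J,\partial\Sigma)$.

A morphism $(\mathcal A,\xi)$ of brane geometries acts by $u(\mathcal T)\mapsto u(\mathcal T\circ\mathcal A^{-1})$ on closed states, and by conjugation with $\xi$ on open states.

### Gerbes and holonomy

We use the following standard result; see [BTW, §2 and Appendix A] and [MuS].

**(G)** Let $S$ be a $U(1)$-valued, diffeomorphism invariant, multiplicative function on closed oriented surfaces mapping to $M$. Suppose there is a closed 3-form $H$ such that $S(\partial X)=\exp\int_Xg^*H$ for every map $g:X\to M$ from a compact oriented 3-manifold. Then $S$ is the holonomy of a hermitian gerbe with connection, unique up to isomorphism. Isomorphisms between isomorphic gerbes, modulo 2-isomorphism, form a torsor under the group $\operatorname{Hom}(H_1(M),U(1))$ of flat hermitian line bundles.

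## 3. Thin homotopy invariance

In each dimension fix a smooth map $k(x)=\mu(|x|)x$, where $\mu$ is nondecreasing, vanishes on $[0,2]$, and equals $1$ on $[3,\infty)$. Put
$$k_\epsilon=\epsilon\,\mathrm{id}+(1-\epsilon)k.$$
For $0<\epsilon\le1$ this is a compactly supported diffeomorphism. Also fix a smooth $\kappa:[0,1]\to[0,1]$ equal to $0$ near $0$ and to $1$ near $1$.

**Proposition 1.** *Let $\Sigma$ be an oriented $d$-manifold, $d\ge1$. Consider the smooth maps $\Sigma\to M$ that agree with a given map outside a compact subset of the interior. Let $F$ be a complex function on these maps. Assume that $F$ is invariant under orientation-preserving diffeomorphisms compactly supported in the interior, and smooth on smooth families that vary only in a compact subset of the interior.*

*Then for each $\sigma$ there is a smooth $d$-form $\Theta_\sigma$ on the interior, with values in $\sigma^*T^*M\otimes\mathbb C$, such that all these families satisfy*
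$$\frac d{dt}F(\sigma_t)=\int_\Sigma\Theta_{\sigma_t}(\dot\sigma_t).\tag{3}$$
*Moreover:*

* *(a) $\Theta_\sigma$ annihilates the image of $d\sigma$.*
* *(b) $\Theta_\sigma$ vanishes on every open set on which $\operatorname{rank}d\sigma<d$.*
* *(c) $F$ is constant along every such family for which $(t,p)\mapsto\sigma_t(p)$ has rank at most $d$.*

*Proof.* **The first variation is a distribution.** Take an interior chart $\mathbb R^d$ that $\sigma$ maps into a chart $\mathbb R^n$ of $M$. For $v\in C_c^\infty(\mathbb R^d,\mathbb R^n)$ put
$$D_\sigma(v)=\partial_tF(\sigma+tv)\big|_{t=0}.$$
Two-parameter families show that $D_\sigma$ is linear. It is smooth in families of $\sigma$ and $v$. A linear map that takes smooth curves to smooth curves is bounded [KM, Corollary 2.11]. So $D_\sigma$ is continuous on each Fréchet space of functions supported in a fixed compact set, and is therefore a distribution.

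Any family that varies only in a compact part of the chart can be written, for small $t$, as $\sigma+tv+t^2v'_t$. The chain rule for $F(\sigma+tv+sv'_t)$ shows that the derivative of $F$ along this family at $t=0$ is $D_\sigma(v)$. Thus $D_\sigma$ is independent of the charts.

**The distribution is smooth.** Choose a cutoff function $\zeta$ equal to $1$ on $|x|\le2$. For $p$ in a small ball $B$ about $0$, the map $x\mapsto x+\zeta(x)p$ is a diffeomorphism. Let $\phi_{p,\epsilon}$ be $k_\epsilon$ followed by this map. It is a smooth family for $(p,\epsilon)\in B\times(-1,1)$. It consists of diffeomorphisms for $\epsilon>0$, and equals $p+\epsilon x$ on $|x|\le2$.

Let $\psi$ be a smooth function supported in the unit ball with integral $1$, and let $w\in\mathbb R^n$. For $\epsilon>0$, invariance gives
$$D_\sigma\big(\psi((\cdot-p)/\epsilon)\,w\big)=D_{\sigma\circ\phi_{p,\epsilon}}(\psi w)=:g(p,\epsilon).$$
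The right side is smooth on all of $B\times(-1,1)$. Expand it as
$$g(p,\epsilon)=\sum_{j<d}\epsilon^jg_j(p)+\epsilon^dg_d(p,\epsilon),$$
with all coefficients smooth. The function $\epsilon^{-d}g(\cdot,\epsilon)$ is a mollification of $D_\sigma(\,\cdot\,w)$, so it converges to that distribution as $\epsilon\downarrow0$. This forces $g_j=0$ for $j<d$, and on $B$ the distribution equals the smooth function $g_d(\cdot,0)$. The chart can be centred anywhere, so this defines $\Theta_\sigma$.

For a general family, choose functions $\nu_l$, compactly supported in such charts, with sum $1$ where the family varies. The chain rule for the family $p\mapsto\sigma_{\sum t_l\nu_l(p)}(p)$, restricted to the diagonal $t_l=t$, gives (3).

**Properties.** Invariance under flows gives $\int\Theta_\sigma(d\sigma(\xi))=0$ for every compactly supported vector field $\xi$. This proves (a).

The set where $d\sigma$ has locally constant rank is open and dense. If that rank is less than $d$, choose coordinates with $\partial_1\sigma=0$. For a test function $\xi$, the flow of $\xi\partial_1$ fixes $\sigma$, so $D_\sigma(\xi\,\partial_1v)=0$ for all $v$. Taking $v=x_1w$ near the support of $\xi$ gives $D_\sigma(\xi w)=0$. Continuity now proves (b).

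For (c), fix $t$ and consider the same dense open set for $\sigma_t$. Where the rank is $d$, the vector $\dot\sigma_t$ lies in the image of $d\sigma_t$, and (a) applies. Where it is smaller, (b) applies. The continuous integrand of (3) therefore vanishes everywhere. ∎

*Proof of Theorem A.* Proposition 1 applies to the matrix entries of $Z(\Sigma,\sigma)$. It proves invariance under thin homotopies that are stationary near all of $\partial\Sigma$.

To reduce to this case, choose a collar $\partial_2\Sigma\times[0,4)$. Let $\nu:\partial_2\Sigma\to[0,1]$ vanish near the corners and equal $1$ near the complement of the open string collars. Put
$$\phi_s(b,r)=\big(b,\,k_{1-s\nu(b)}(r)\big),\qquad0\le s\le1,\tag{4}$$
and extend by the identity. These maps are the identity near the string boundary, and are diffeomorphisms for $s<1$. By continuity, $Z(\sigma\circ\phi_1)=Z(\sigma)$. If $h_t$ is a thin homotopy, then $h_t\circ\phi_1$ is thin and stationary near $\partial\Sigma$. ∎

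From now on $d=2$ and theories are unitary. By Theorem A we may cut a bordism along any embedded interior circle: collapsing a bicollar of the circle makes $\sigma$ sit there and does not change the value.

## 4. Reduction to rank one

Let $A_x$ be the state space of the constant loop at $x$. We say that $Z$ has *rank one* if $\dim A_x=1$ for all $x$.

Constant maps to $x$ define a unitary topological theory. Hence $A_x$ is a commutative $C^*$-algebra with $\langle a,b\rangle=\vartheta(a^*b)$, where $\vartheta$ is the Frobenius trace [DJ]. (The computation is repeated in Lemma 9.) In particular, $A_x$ is a product of copies of $\mathbb C$.

These algebras form a smooth bundle $A\to M$. Let $\tilde M\subset A$ be the set of minimal idempotents. The derivative of $a\mapsto a^2-a$ at an idempotent $e$ is the invertible element $2e-1$. So idempotents extend uniquely to local smooth idempotent sections, and the ranks of their multiplication operators are locally constant. Thus $\pi:\tilde M\to M$ is a finite covering.

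For a path $\gamma$ with sitting ends, let $T_\gamma:A_{\gamma(0)}\to A_{\gamma(1)}$ be the value of the cylinder $(z,t)\mapsto\gamma(t)$. Write $\bar\gamma$ for the reversed path.

**Lemma 2.** *Let $h_t$ be a homotopy of rank at most $2$ on a bordism, stationary near $t=0,1$. Suppose that on the collars of certain closed strings $C_l$ the map $h_t$ is constant, with value $\gamma_l(t)$, and that the homotopy is stationary near the rest of the boundary. Then $Z(h_0)$ is obtained from $Z(h_1)$ by precomposing with $T_{\gamma_l}$ at each incoming $C_l$ and postcomposing with $T_{\bar\gamma_l}$ at each outgoing $C_l$.*

*Proof.* Let $\nu:\Sigma\to[0,1]$ equal $1$ outside these collars. On them, let it be a function of the collar coordinate that vanishes near $C_l$. Then $p\mapsto h_{t\nu(p)}(p)$ is a thin homotopy from $h_0$ to $h_1$ with the stated cylinders attached. ∎

Apply this to the constant maps $h_t=\gamma(t)$ on a cylinder and on a pair of pants. It shows that $T_\gamma$ is an algebra isomorphism with inverse $T_{\bar\gamma}$. For $e\in\tilde M$ over $\gamma(0)$, the path $t\mapsto T_{\gamma(t\kappa(\cdot))}(e)$ is a continuous lift of $\gamma$. So $T_\gamma$ acts on $\tilde M$ by path lifting.

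A *mark* on $(\Sigma,\sigma)$ is an interior point $p$ together with $e\in\pi^{-1}(\sigma(p))$. Given marks at distinct points, choose disjoint oriented embeddings $j$ of the disc of radius $4$, centred at these points. Replace $\sigma$ by $\sigma\circ jkj^{-1}$ on each disc, remove the unit discs, and insert the idempotents. Call the result the *marked value*.

**Lemma 3.**

1. *The marked value is independent of the discs. It is unchanged when the points move, staying distinct, and the idempotents follow by path lifting.*
2. *Summing over the idempotents at a point deletes that mark.*
3. *Suppose a disc contains exactly two marks. If they lie on the same sheet of $\sigma^*\tilde M$ over the disc, one may be deleted. Otherwise the marked value is zero.*
4. *Marked values are smooth in families and compatible with gluing, disjoint union and adjoints.*

*Proof.* For part 1, extend an isotopy of the discs to an ambient isotopy $\Psi_t$ supported in the interior. Apply Lemma 2 to $\sigma\circ\Psi_t\circ jkj^{-1}$ on the punctured surface. Two systems of oriented discs with the same centres are isotopic with centres fixed, which gives independence of the discs.

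Part 2 holds because the minimal idempotents sum to the unit, which is the value of a disc.

For part 3, choose $j$ so that the given disc is the image of the unit disc. Choose the two insertion discs inside it, and let $\phi$ collapse them. Apply Lemma 2 to $\sigma\circ jk_{1-t}j^{-1}\circ\phi$. At $t=1$ both punctures lie in a region where the map is constant. The two transported idempotents are therefore multiplied.

Part 4 follows from the definition. For adjoints we use $\langle e,a\rangle=\vartheta(ea)$. ∎

**Proposition 4.** *Pushforward is an equivalence from the groupoid of pairs $(\pi,\tilde Z)$, where $\pi$ is a finite covering and $\tilde Z$ is a unitary rank-one theory on it, to the groupoid of unitary theories on $(M,Q)$.*

*Proof.* We claim that a marked value vanishes unless, on each marked component of $\Sigma$, some lift of $\sigma$ passes through all the marks. If there is no such lift, some path from a mark to a mark, possibly the same one, transports the first idempotent to one different from the second. Duplicate the first mark, move the duplicate along this path while avoiding the other marks, and apply Lemma 3(3). This proves the claim.

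For a lift $\tilde\sigma$ of $\sigma$, let $Z[\tilde\sigma]$ be the value with at least one mark $(p,\tilde\sigma(p))$ on each component. By Lemma 3 it is independent of the marks, and
$$Z(\Sigma,\sigma)=\sum_{\tilde\sigma}Z[\tilde\sigma].$$
For composable bordisms, $Z[\tilde\sigma']Z[\tilde\sigma]$ equals $Z[\tilde\sigma'\cup\tilde\sigma]$ if the lifts agree along the gluing locus. Otherwise it is zero, by the claim.

Identity cylinders therefore give mutually orthogonal projections $\Pi_{\tilde f}$ on $Z(Y,f)$, smooth in families and with sum $1$. Put
$$\tilde Z(Y,\tilde f)=\operatorname{im}\Pi_{\tilde f},\qquad\tilde Z(\Sigma,\tilde\sigma)=Z[\tilde\sigma].$$
By Lemma 3(4) this is a unitary smooth theory, and $\pi_*\tilde Z\cong Z$. It has rank one, since the constant loop at $e$ has state space $\mathbb Ce$.

Applied to a pushforward, this construction recovers the given covering and the projections onto the given summands. An isomorphism of theories induces an isomorphism of the algebra bundles, hence of the coverings, and it intertwines the projections. It therefore comes from a unique isomorphism of pairs. ∎

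A theory on a disconnected target is the same as one theory on each component. So in §§5–6 we let $Z$ be a rank-one theory on a connected target, again called $M$.

The value of a constant sphere at $x$ is $\|1_{A_x}\|^2>0$, and is independent of $x$ by Theorem A. Write it as $\lambda^2$ with $\lambda>0$. After tensoring with $\mathrm{Eu}_{1/\lambda}$ we may assume that $Z$ is *normalised*, meaning $\lambda=1$.

## 5. The closed sector

The value of a constant disc is now a unit vector spanning $A_x$. So a constant annulus has the same value as two constant discs. Values of closed surfaces are thus unchanged by surgery inside a region where the map is constant, and by adding or removing constant spheres.

**Lemma 5.** *Let $g:X\to M$ be a map from a compact oriented 3-manifold, and let $H$ be a 3-form on $M$. Suppose that*
$$Z(h_1)=Z(h_0)\exp\int h^*H\tag{5}$$
*for all homotopies of closed surfaces that factor smoothly through $g$. Then $Z(\partial X)=\exp\int_Xg^*H$.*

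*Proof.* Choose a Morse function on $X$ with distinct critical values and with $\partial X$ as its top regular level. Precompose $g$ with maps $k$ that collapse small balls about the critical points. This changes neither the boundary map nor the integral.

Between critical levels, the gradient flow gives homotopies to which (5) applies. A sufficiently thin slab around a critical level is a product under the flow, except for a piece inside the region where the map is constant. Extend the product part by that constant to obtain a homotopy of the lower level surface. Its end differs from the upper level by one of the modifications just described. Multiplying the resulting identities, starting from the empty surface, proves the lemma. ∎

**Proposition 6.** *The closed sector of $Z$ takes values in lines and unitary maps. Its values on closed surfaces are the holonomies of a hermitian gerbe with connection.*

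*Proof.* If $g$ has rank at most $2$, Theorem A and Lemma 5 with $H=0$ give $Z(\partial X)=1$. The double of a closed-sector bordism $\Sigma$ bounds $\Sigma\times[0,1]$, with corners rounded and with a map that factors through $\Sigma$. Hence
$$\operatorname{tr}\big(Z(\Sigma)^*Z(\Sigma)\big)=1.$$
Identity cylinders show that all closed state spaces are lines. It follows that every $Z(\Sigma)$ is unitary.

For a closed surface, put $\theta_\sigma=\Theta_\sigma/Z(\sigma)$. Near a point, $\theta_\sigma$ depends only on the germ of $\sigma$. Indeed, cut along a small circle around the point. The outside contributes a fixed nonzero linear map, which cancels in the logarithmic derivative of any variation supported inside.

Work in a chart $\mathbb R^n$ of $M$, with $\psi,\zeta,w$ as in Proposition 1. For smooth $\varphi:\mathbb R^2\to\mathbb R^n$, extend $\zeta\varphi$ by zero to $S^2$, and put
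$$\Lambda(\varphi)=\int\psi\,\theta_{\zeta\varphi}(w)=\partial_t\log Z(S^2,\zeta\varphi+t\psi w)\big|_{t=0}.$$
This is smooth in families. By Proposition 1(b), it vanishes whenever $\varphi$ has rank at most $1$.

In a surface chart write $\sigma(p+\epsilon x)=y+\epsilon\varphi_\epsilon(x)$. Here $\varphi_\epsilon$ is smooth in $\epsilon$, and $\varphi_0=d\sigma_p$. Put
$$G(\epsilon,s)=\Lambda(y+\epsilon\varphi_s).$$
If we scale the $n$ components of $\varphi_s$ by independent parameters, the resulting function vanishes on each coordinate axis, since the maps there have rank at most $1$. Hence $G=\epsilon^2G_2$ with $G_2$ smooth. By locality, the coefficient of $dx_1\wedge dx_2$ in $\theta_\sigma(w)$ at $p$ is
$$\lim_{\epsilon\downarrow0}\epsilon^{-2}G(\epsilon,\epsilon)=G_2(0,0).$$
This is the quadratic Taylor term of $(a,b)\mapsto\Lambda(y+ax_1+bx_2)$, evaluated at $(\partial_1\sigma,\partial_2\sigma)$.

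That quadratic form vanishes whenever $a$ and $b$ are linearly dependent. It is therefore an alternating bilinear form in $(a,b)$, which we write $H_y(w,a,b)$. It is linear in $w$ and smooth in $y$. Proposition 1(a) gives $H_y(a,a,b)=0$, so $H$ is a 3-form. It is determined by $\theta$, so it is independent of the chart.

Integrating (3) now gives (5) for all homotopies of closed surfaces. Lemma 5 gives $Z(\partial X)=\exp\int_Xg^*H$ for every $g$. In particular, integrals of $H$ over 3-spheres lie in $2\pi i\mathbb Z$. By continuity they vanish for spheres in a chart, so $dH=0$. Now apply (G). ∎

**Lemma 7.** *Let $Z$ and $Z'$ be normalised rank-one theories that agree on closed surfaces. Their closed sectors are isomorphic, and the isomorphisms form a torsor under $\operatorname{Hom}(H_1(M),U(1))$.*

*Proof.* Consider the closed theory $K=\operatorname{Hom}(Z,Z')$. For bordisms $\Sigma,\Sigma'$ with the same source and target, the scalar $K(\Sigma)^*K(\Sigma')$ is the value of a closed surface, and so equals $1$. Hence $K(\Sigma)=K(\Sigma')$.

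Take pairs consisting of a closed object $Y$ and a unit vector in $K(Y)$, modulo the action of bordisms. Under disjoint union they form a group, which is abelian because $K$ is symmetric monoidal. By the previous paragraph, it is an extension of $\Omega_1^{SO}(M)=H_1(M)$ by $U(1)$.

Splittings of this extension are precisely the unitary monoidal natural isomorphisms between the closed sectors. They exist because $U(1)$ is divisible, and they form the stated torsor.

Each is automatically smooth. Indeed, a family $f_u$ with $u\in\mathbb R^m$ is joined to the constant family $f_0$ by the smooth family of cylinders $f_{\kappa(t)u}$. ∎

Fix a gerbe $\mathcal G$ as in Proposition 6, and identify the closed sector of $Z$ with that of $Z_{\mathcal G,0}$.

## 6. The open sector

We remove the contribution of the gerbe from each amplitude. What remains will depend only on the boundary, and will define a one-dimensional theory on the branes.

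### The boundary functor

A *framed point* $x=(i,q,t)$ consists of a label $i$, a point $q\in Q_i$, and a trivialisation $t$ of $\mathcal G|_q$. A *framing* of a path from $x$ to $y$ is an isomorphism class of trivialisations along the path, equipped with endpoint isomorphisms to $t_x$ and $t_y$. A framing of a loop is an isomorphism class of trivialisations.

The framings of a given path or loop form a $U(1)$-torsor. We let $z$ act by twisting with a line bundle of holonomy $z^{-1}$. It then multiplies parallel transport in twisted bundles by $z$. Framed paths with sitting ends can be concatenated and reversed.

A smooth family of framings is given by a trivialisation over the whole family, with endpoint isomorphisms depending smoothly on the parameter.

Define a symmetric monoidal category $\mathcal D$ as follows.

* Objects $S$ are finite disjoint unions of framed open strings.
* Morphisms $\beta:S_0\to S_1$ are oriented one-dimensional bordisms between $\partial S_0$ and $\partial S_1$, up to diffeomorphism. They consist of framed loops and framed sitting paths in the $Q_i$.
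* Composition is concatenation.

We orient $\beta$ so that $c=S_0\cup\beta\cup\overline{S_1}$ is a closed oriented 1-manifold. Each component of $c$ inherits a map to $M$ and a framing.

A *filling* of $\beta$ is a bordism $\Sigma:S_0\sqcup C_0\to S_1\sqcup C_1$, with $C_0,C_1$ closed and with brane boundary $\beta$, together with a trivialisation $\mathcal T:\sigma^*\mathcal G\to\mathcal I_\rho$. We require $\mathcal T$ to induce the given framing of $c$, and to be pulled back from the string boundary on its collars. Put
$$W(\beta)=e^{\int_\Sigma\rho}\,\big(1\otimes u(\mathcal T|_{C_1})^*\big)\,Z(\Sigma)\,\big(1\otimes u(\mathcal T|_{C_0})\big):Z(S_0)\to Z(S_1).\tag{6}$$

Every bordism is a filling of some $\beta$. Indeed, $\sigma^*\mathcal G$ is trivialisable since $H^3(\Sigma;\mathbb Z)=0$. Pull a trivialisation back along a map collapsing the collars, and use the framings it induces.

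**Lemma 8.** *Fillings exist, and (6) is independent of the filling. It defines a symmetric monoidal functor $W$ on $\mathcal D$ that is smooth in families and preserves adjoints. Multiplying the framing of one component of $\beta$ by $z$ multiplies $W(\beta)$ by $z$.*

*Proof.* **Existence.** Let $N$ be a union of annuli with outer boundary $c$, including its corners, and regard the inner circles as closed strings. The map $\gamma:c\to M$ is constant near the corners. Give $c$ a smooth structure. Choose a smooth map $r:N\to c$ that sits on the string collars and restricts to the identity of $c$, apart from a reparametrisation within these constant regions. Then $\gamma\circ r$, with the pulled-back trivialisation, is a filling.

**Independence.** In a filling, the string collar and a coordinate at the end of the string give a product chart at each corner. Extend these charts to a collar of the brane boundary. After the collapse (4), $\sigma$ is independent of this new collar coordinate near the brane boundary. Pull back $\mathcal T$ as well. Neither $Z(\Sigma)$ nor $\int\rho$ changes.

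A neighbourhood of $c$, with its map and string collars, now depends only on $S_0$, $S_1$ and $\beta$. For this, the identification of the brane arcs of two fillings must respect the collar coordinates near their ends. It can be adjusted to do so, because the maps are constant there.

Cut both fillings along the same circles $C$, parallel to $c$ in this common neighbourhood. We obtain the same union of annuli $N:S_0\sqcup C\to S_1$, composed with a bordism in the closed sector. Evaluating the latter by (2) gives
$$W(\beta)=Z(N)\big(\,\cdot\,\otimes e^{\int_N\rho}\,u(\mathcal T|_C)\big).$$
Twisting $\mathcal T|_N$ by $J$ multiplies the inserted vector by
$$\mathrm{hol}(J,\partial N)^{-1}\,\mathrm{hol}(J,C)=\mathrm{hol}(J,c)^{-1}.$$
This proves both independence and the rule for changing a framing.

**Functoriality.** Fillings of composable morphisms can be glued, because their trivialisations are identified along the common framed strings. Identity cylinders, disjoint unions and reflections of fillings are also fillings. Formula (6) respects all these operations. For adjoints we use that $\rho$ is imaginary.

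**Smoothness.** For a family over $U$, use a fixed $r:N\to c$ and any trivialisation over $U\times c$. The framings it induces differ from the given ones by smooth $U(1)$-valued functions. Smoothness follows from (6) and the rule for changing framings. ∎

By continuity along the reparametrisations $k_\epsilon$, inserting a sitting point into a brane path or loop does not change $W$.

### The algebra of open strings

Since $M$ is connected, any two framed points $x,y$ are joined by a framed string $s$. Morphisms in $\mathcal D$ depend only on endpoints, so $W$ identifies the spaces $Z(s)$ for all such $s$, unitarily and coherently. Call the resulting Hilbert space $R(x,y)$. These spaces form smooth bundles in families, because connecting strings can be chosen smoothly over a cartesian space.

Joining endpoints by constant brane paths gives an associative composition
$$R(y,z)\otimes R(x,y)\to R(x,z),$$
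units $1_x$, and cyclic traces $\tau:R(x,x)\to\mathbb C$. Duality in $\mathcal D$ shows that the pairing $\tau(ba)$ is nondegenerate.

A framed brane path $\beta:x\to y$, viewed as a morphism out of the empty object, gives an element $P_\beta\in R(x,y)$. We have
$$P_{\beta'\beta}=P_{\beta'}P_\beta,\qquad P_{\mathrm{id}_x}=1_x,\qquad P_{z\beta}=zP_\beta.\tag{7}$$

A morphism to the empty object is a disjoint union of brane loops and of polygons whose sides are alternately strings and brane paths. By functoriality, a polygon has value
$$\tau(P_{\beta_n}a_n\cdots P_{\beta_1}a_1).\tag{8}$$
A brane loop, after inserting a sitting point, has value $\tau(P_\beta)$.

Finally, let $a_l\in R(x,y)$ and $a^l\in R(y,x)$ be dual bases. The Cardy identity
$$\sum_la_l\,b\,a^l=\tau(b)\,1_y\qquad(b\in R(x,x))\tag{9}$$
holds because both sides come from the same morphism of $\mathcal D$: one constant arc joining the two incoming endpoints, and one joining the two outgoing endpoints.

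**Lemma 9.** *There are Hilbert spaces $E_x$ and unitary isomorphisms $R(x,y)\cong\operatorname{Hom}(E_x,E_y)$, all smooth in families. They preserve composition and take $\tau$ to the ordinary trace. Under them, $P_{\bar\beta}$ is the adjoint of $P_\beta$.*

*Proof.* For $a\in R(x,y)$ define $a^*\in R(y,x)$ by $\tau(a^*a')=\langle a,a'\rangle$. Since $W$ preserves adjoints, $P_\beta^*=P_{\bar\beta}$.

For the same reason, the adjoint of composition is $a'\mapsto\sum_lb_l\otimes b^la'$, where $b_l\in R(y,z)$ and $b^l\in R(z,y)$ are dual bases. Hence
$$\langle ba,a'\rangle=\sum_l\langle b,b_l\rangle\langle a,b^la'\rangle=\langle a,b^*a'\rangle.$$
Left multiplication is faithful. So $*$ is an involution that reverses products, and each $R(x,x)$ is a $C^*$-algebra with faithful positive trace $\tau$.

If all $R(x,x)$ vanish, then so do all $R(x,y)$, and we take $E_x=0$. Otherwise fix $x_0$ with $R(x_0,x_0)\ne0$. For a central element $b$ of this algebra, (9) gives $b\,\tau(1)=\tau(b)1$. The algebra is therefore a full matrix algebra, and $\tau=m\operatorname{tr}$ with $m>0$. Evaluating (9) on matrix units gives $m^{-1}=m$, so $m=1$.

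Choose a rank-one projection $e\in R(x_0,x_0)$, and put
$$E_y=R(x_0,y)\,e.$$
This is the image of an orthogonal projection that is smooth in families. For $v,v'\in E_y$ we have $v^*v'=\langle v,v'\rangle e$. If $(v_l)$ is an orthonormal basis of $E_y$, then (9) with $b=e$ gives
$$\sum_lv_lv_l^*=1_y.$$
It follows that left multiplication $R(y,z)\to\operatorname{Hom}(E_y,E_z)$ has the inverse $L\mapsto\sum_lL(v_l)v_l^*$. It preserves composition and $*$. It also preserves traces, since
$$\tau(a)=\sum_l\tau(av_lv_l^*)=\sum_l\langle v_l,av_l\rangle.$$
Hence it is unitary. ∎

### Recovering the branes

**Lemma 10.** *There are twisted hermitian bundles $\mathcal E_i$ with connection, and smooth unitary identifications $E_{(i,q,t)}\cong\Delta(\mathcal E_i|_q,t)$, under which $P_\beta$ is parallel transport.*

*Proof.* Cover $Q_i$ by charts $V_a\cong\mathbb R^n$ with trivialisations $\mathcal T_a$ of $\mathcal G$. The spaces $E_{(i,q,\mathcal T_a|_q)}$ form a hermitian bundle $E_a$ on $V_a$, which we trivialise. Frame paths in $V_a$ by $\mathcal T_a$. By Proposition 1 with $d=1$, $P$ is invariant under homotopies of rank at most $1$ that are stationary near the ends.

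For a smooth curve $\gamma$ in $V_a$, let $P(s,t)$ be the value of the path $\gamma(s+(t-s)\kappa)$. Linear interpolation of parametrisations is such a homotopy, so (7) gives $P(t,t')P(s,t)=P(s,t')$. Put
$$\alpha_q(v)=\partial_hP_{q+h\kappa v}\big|_{h=0}.$$
This is a smooth matrix-valued 1-form. Taylor's formula gives
$$\gamma(t+h\kappa)=\gamma(t)+h\kappa\gamma'(t)+h^2v_h,$$
where $v_h$ is a smooth family of sitting paths. By the chain rule,
$$\partial_tP(s,t)=\alpha(\gamma'(t))\,P(s,t).$$
So $P$ is the parallel transport of $d-\alpha$. This connection is unitary because $P_\beta^*=P_{\bar\beta}$.

Put $L_{ab}=\Delta(\mathcal T_a,\mathcal T_b)$. A unit vector $\ell\in L_{ab}|_q$ is the same as a framing of the constant path from $(i,q,\mathcal T_a|_q)$ to $(i,q,\mathcal T_b|_q)$, compatibly with the $U(1)$-actions. By (7), the formula $v\otimes\ell\mapsto P_\ell v$ defines smooth unitary isomorphisms
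$$E_a\otimes L_{ab}\longrightarrow E_b,$$
compatible with the products $L_{ab}\otimes L_{bc}\to L_{ac}$.

These isomorphisms are parallel. Indeed, let $\ell_1$ be the parallel transport of $\ell_0$ along a path $\gamma$ in $V_a\cap V_b$. Then $\gamma$ framed by $\mathcal T_a$ and followed by $\ell_1$ is the same framed path as $\ell_0$ followed by $\gamma$ framed by $\mathcal T_b$.

We have obtained descent data for a twisted bundle $\mathcal E_i$. Constant framed paths give the identifications at arbitrary framed points. After inserting sitting points, every framed path is a concatenation of constant framed paths and of paths framed by a single $\mathcal T_a$. So $P_\beta$ is parallel transport for every $\beta$. ∎

**Proposition 11.** *The functor $(\mathcal G,\mathcal E)\mapsto Z_{\mathcal G,\mathcal E}$ is an equivalence from $\mathrm h_1\mathrm{TBG}_0(M,Q)$ to the groupoid of normalised rank-one unitary theories.*

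*Proof.* **Essential surjectivity.** Let $Z$, $\mathcal G$ and $\mathcal E$ be as above. For each framed string $s$, Lemmas 9 and 10 give a unitary map
$$\eta_s:Z(s)\to Z_{\mathcal G,\mathcal E}(s).$$
Comparing (8) with (2) shows that $\eta$ intertwines the two boundary functors on all morphisms to the empty object. These include the duality pairings, so $\eta$ intertwines the functors on all of $\mathcal D$.

Let $s,s'$ be two framings of the same string, possibly with different endpoint trivialisations. The identity cylinder fills a morphism $s\to s'$ made of suitably framed constant paths. Both boundary functors send this morphism to the identity. Hence $\eta_s=\eta_{s'}$.

Extend $\eta$ by the chosen identification on closed strings, and by tensor products. Every bordism is a filling, and (6) recovers its value from $W$, since closed state spaces are lines. So $\eta$ is natural. It is smooth because families of strings admit smooth framings. Thus $Z\cong Z_{\mathcal G,\mathcal E}$.

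**Full faithfulness.** Let $\eta:Z_{\mathcal G,\mathcal E}\to Z_{\mathcal G',\mathcal E'}$ be an isomorphism. The gerbes have the same holonomy, so they are isomorphic by (G).

Twisting a gerbe isomorphism by a flat line bundle changes its action on closed strings by the holonomy of that bundle, up to a fixed inversion. By (G) and Lemma 7, exactly one 2-isomorphism class of gerbe isomorphisms induces the closed part of $\eta$. We may therefore assume that $\mathcal G'=\mathcal G$ and that $\eta$ is the identity on the closed sector.

Then $\eta$ intertwines the boundary functors. Write $E_x$ and $E'_x$ for the fibres of $\mathcal E$ and $\mathcal E'$ at a framed point. By (2), $\eta$ gives smooth isomorphisms
$$\operatorname{Hom}(E_x,E_y)\to\operatorname{Hom}(E'_x,E'_y)$$
that preserve composition, adjoints and parallel transport. If $\mathcal E=0$, then $\mathcal E'=0$ and we are done.

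Otherwise choose a unit vector $v_0\in E_{x_0}$, and a unit vector $v_0'$ in the image of the rank-one projection $\eta(v_0v_0^*)$. Define
$$\xi_y(v)=\eta(vv_0^*)\,v_0'.$$
These maps are smooth and unitary, and $\eta(a)=\xi_y\,a\,\xi_x^{-1}$. They intertwine transport along all framed paths, including constant ones. They therefore form an isomorphism of twisted bundles with connection that induces $\eta$.

Two such isomorphisms induce the same $\eta$ exactly when their ratio commutes with every element of every $\operatorname{Hom}(E_x,E_y)$. This means that the ratio is a single constant in $U(1)$. These constants are the 2-automorphisms of $\mathrm{id}_{\mathcal G}$, so this is exactly equality in $\mathrm h_1\mathrm{TBG}_0$. ∎

## 7. Proofs of Theorem B and Corollary C

*Proof of Theorem B.* Proposition 4 reduces the classification to rank-one theories on the components of a finite covering. On each component, the constant sphere determines an isomorphism invariant $\lambda>0$. Tensoring with $\mathrm{Eu}_\lambda$ is an equivalence from normalised theories to theories with this invariant. Proposition 11 classifies the normalised theories and their morphisms. The composite of these equivalences is the stated functor. ∎

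*Proof of Corollary C.* In the theory attached to $(\pi,\lambda,\mathcal G,\mathcal E)$, the dimension of the state space of a loop is the number of its lifts to $\tilde M$. So the theory is invertible exactly when $\pi$ has degree one.

The theories $Z_{\mathcal G,\mathcal E}$ are superficial by [BW1, Theorem 1]. Extension by zero and Euler factors preserve this property. This proves part 1.

Part 2 follows because the constant sphere has value $\lambda^2$, and the constant string at $q\in Q_i$ has a state space of dimension $(\operatorname{rank}_q\mathcal E_i)^2$.

For part 3, a trivial covering gives a finite direct sum of superficial theories, which is superficial. Conversely, let $Z$ be superficial and let $\gamma$ be a loop. The map $\gamma\circ\mathrm{pr}_1:S^1\times S^1\to M$ has rank at most $1$, so it has the same value as a constant torus. These two values are $\dim Z(S^1,\gamma)$ and $\deg\pi$. Hence every loop has $\deg\pi$ lifts, and the covering is trivial. ∎

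## References

[BP] D. Berwick-Evans, D. Pavlov, *Smooth one-dimensional topological field theories are vector bundles with connection*, arXiv:1501.00967.

[BTW] U. Bunke, P. Turner, S. Willerton, *Gerbes and homotopy quantum field theories*, Algebr. Geom. Topol. 4 (2004), 407–437.

[BW1] S. Bunk, K. Waldorf, *Smooth functorial field theories from B-fields and D-branes*, arXiv:1911.09990.

[BW2] S. Bunk, K. Waldorf, *Transgression of D-branes*, arXiv:1808.04894.

[DJ] B. Durhuus, T. Jonsson, *Classification and construction of unitary topological field theories in two dimensions*, J. Math. Phys. 35 (1994).

[F] D. Freed, *Classical Chern–Simons theory, Part 1*, arXiv:hep-th/9206021.

[FH] D. Freed, M. Hopkins, *Reflection positivity and invertible topological phases*, arXiv:1604.06527.

[GP] D. Grady, D. Pavlov, *The geometric cobordism hypothesis*, arXiv:2111.01095.

[KM] A. Kriegl, P. Michor, *The Convenient Setting of Global Analysis*, AMS, 1997.

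[KP] J. Kenig, D. Pavlov, *Moduli spaces of geometric functorial field theories*, arXiv:2609.11812.

[LS] M. Ludewig, A. Stoffel, *A framework for geometric field theories and their classification in dimension one*, SIGMA 17 (2021), 072.

[MoS] G. Moore, G. Segal, *D-branes and K-theory in 2D topological field theory*, arXiv:hep-th/0609042.

[MuS] M. Murray, D. Stevenson, *Bundle gerbes: stable isomorphism and local theory*, J. London Math. Soc. 62 (2000).

[SW] U. Schreiber, K. Waldorf, *Smooth functors vs. differential forms*, Homology Homotopy Appl. 13 (2011).

[T] V. Turaev, *Homotopy field theory in dimension 2 and group-algebras*, arXiv:math/9910010.
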